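\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\bfA{\mathbf{A}}
\newcommand\bfB{\mathbf{B}}
\newcommand\bfK{\mathbf{K}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\RP{\mathbb{RP}}
\newcommand\CI{\mathcal{C}^{\infty}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\rTr{\operatorname{Tr}_{R}}
\newcommand\Id{\operatorname{Id}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ch{\operatorname{Ch}}
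\newcommand\rank{\operatorname{rank}}
\newcommand\UU{\operatorname{U}}
\newcommand\pt{\mathrm{pt}}

\begin{document}

\title[Unitary Fourier integral operators]
{Unitary Fourier integral operators\\ and arbitrary Dixmier-Douady classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite sums of Fourier integral operators associated to local canonical transformations. Any two closed manifolds of the same positive dimension, carrying any Hermitian vector bundles, are shown to be related by a unitary operator of this type. So, in contrast to the theorem of Duistermaat and Singer, the resulting filtered algebra depends only on the dimension. For sums of weighted changes of variable, the Euler characteristic times the rank is a complete invariant. We then prove a Dixmier-Douady theorem: stable bundles of Fourier integral algebras over a compact manifold $X$ are classified by $H^3(X;\ZZ)$. Every equivariant class also occurs. This includes the twistings of Freed, Hopkins and Teleman, which bundles of classical pseudodifferential algebras cannot realize. With the circle as fibre, every twisted K-class, for every twisting in $H^3(X;\ZZ)$, is the index of an elliptic family, and residue traces give both the twisting and the Chern character of the index.
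\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the filtered algebra $\cA^\ZZ(Z;V)$ of finite sums of Fourier integral operators, each associated to a locally defined canonical transformation, together with the bundles which have this algebra as typical fibre. The first result, Theorem~\ref{thm:unitary}, is that for any two closed manifolds of the same positive dimension there is a unitary operator
\[
L^2(Z_1;V_1)\longrightarrow L^2(Z_2;V_2)
\]
which is such a sum. No condition is imposed on the fundamental groups, the characteristic numbers, the ranks of the bundles or the number of components. In particular, one such operator carries $L^2(Z)$ onto two copies of itself.

For a single global canonical transformation the situation is rigid. By the theorem of Duistermaat and Singer \cite{DS}, as extended by Mathai and Melrose \cite{MM}, invertible operators of that kind give all the order-preserving isomorphisms between pseudodifferential algebras. Their existence requires the cosphere bundles to be contact diffeomorphic, the ranks to agree and an index to vanish. The last condition is the subject of Weinstein's problem; see \cite{W,EM} and, for families, \cite{DGMR}. Unitary operators with many-valued canonical relations occur in Zelditch's work on Sunada pairs \cite{Z}, and sums over a group of canonical transformations are studied in \cite{SSS}. We know of no earlier general existence theorem for such unitaries.

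The proof has two stages. Using only changes of variable, $L^2(Z;V)$ can be cut into pieces along a Morse function. One integer survives, namely $\rank(V)\chi(Z)$, and we show that it is a true obstruction for operators of this restricted type. It is then removed by microlocal constructions. In dimension two we use a canonical transformation between the cotangent bundles of two different orbifolds, and a product construction carries the result to all even dimensions.

Our reason for considering this algebra is a limitation pointed out in \cite{MM}. The Dixmier-Douady class of a bundle of pseudodifferential algebras is computed there by a residue trace, but not every class occurs, and the authors doubt that the setting of Freed, Hopkins and Teleman \cite{FHT} can be reached. Indeed, over a simply connected base only torsion classes occur, as follows from \cite{MS}. The index theorems for projective families in \cite{MMS1,MMS2,BG,MM2} are likewise confined to twistings which become torsion on a finite dimensional fibre bundle.

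Passing to $\cA^\ZZ(Z;V)$ removes this limitation while keeping a compact fibre. Call a bundle of these algebras stable if the module on which it acts is isomorphic to two copies of itself. Theorem~\ref{thm:DD} states that, in each fibre dimension, stable bundles are classified by $H^3(X;\ZZ)$, just as bundles of compact operators are \cite{DD}. Theorem~\ref{thm:equivariant} realizes every equivariant class, and so the twistings of \cite{FHT}. Taking the circle as fibre, the residue formula of \cite{MM} continues to hold, now for every class (Theorem~\ref{thm:residue}). Every twisted K-class is then the index of an elliptic family, whose Chern character is again a residue (Theorem~\ref{thm:index}). Arbitrary twistings have been treated before by means of $C^*$-algebra coefficients \cite{Go,Pe} or groupoid extensions \cite{CR}. Here the operators act on scalar functions on a compact manifold. We do not classify the bundles which fail to be stable, and surjectivity of the index is proved only without a group action.

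Several of the ideas used are borrowed. The folding operator of Section~\ref{sect:cut} is that of Coifman and Meyer, see \cite{AWW}. Function spaces on manifolds were decomposed by Hestenes operators in \cite{CF}, and by folding along Morse functions in \cite{BDK}. The appearance of the Euler characteristic parallels cutting and pasting of manifolds \cite{KKNO}, and Lemma~\ref{lem:product} is a unitary version of the product of elliptic operators in \cite{AS}. Lemma~\ref{lem:group} and the Appendix adapt arguments of Cuntz \cite{Cu}. Uniqueness in Theorem~\ref{thm:DD} uses Pe\l czy\'nski's decomposition method, and the index formula is derived in the manner of \cite{MN,PS}.

The paper is arranged as follows. Section~\ref{sect:alg} introduces the algebras and a group which records unitary equivalence. Changes of variable are treated in Section~\ref{sect:cut}, and the construction of unitary operators is completed in Section~\ref{sect:unitary}. Bundles are classified in Section~\ref{sect:bundles}. Sections~\ref{sect:residue} and~\ref{sect:index} contain the residue formulas and the index theorem, and Section~\ref{sect:examples} relates the results to known examples. The Appendix shows that a certain group of unitary operators is contractible.

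\section{Algebras of Fourier integral operators}\label{sect:alg}

Throughout, fibre manifolds are non-empty and of dimension $n\ge1$, and vector bundles are Hermitian and of positive rank. Operators act on half-densities, which are omitted from the notation.

\begin{definition}
Let $Z_1$ and $Z_2$ be $n$-manifolds with vector bundles $V_1$ and $V_2$. An operator from sections of $V_1$ to sections of $V_2$, with compactly supported kernel, is \emph{elementary} of order $m\in\ZZ$ if it is a classical Fourier integral operator of order $m$ associated to a homogeneous canonical diffeomorphism between open cones in $T^*Z_1\setminus0$ and $T^*Z_2\setminus0$, and its wavefront relation lies over a closed subcone with compact base. Smoothing operators are included. We write $\cA^m$ for the finite sums of elementary operators of order $m$.

A \emph{point operator} is a finite sum of operators $u\mapsto a\,\kappa^*u$, where $\kappa$ is a diffeomorphism from an open subset of $Z_2$ onto an open subset of $Z_1$ and $a$ is a smooth bundle map with compact support in the domain of $\kappa$.
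\end{definition}

Point operators are the Hestenes operators of \cite{BDK}, and they belong to $\cA^0$. Graphs compose transversally, so by H\"ormander's calculus \cite{Ho} these classes are closed under composition and adjoints, and elements of $\cA^0$ are bounded on every Sobolev space. For a closed manifold we obtain a filtered $*$-algebra $\cA^\ZZ(Z;V)\supset\Psi^\ZZ(Z;V)$.

\begin{theorem}\label{thm:unitary}
For any closed manifolds $Z_1$ and $Z_2$ of the same dimension $n\ge1$, and any vector bundles $V_1$ and $V_2$ over them, there is a unitary operator $L^2(Z_1;V_1)\to L^2(Z_2;V_2)$ in $\cA^0$. Consequently the filtered $*$-algebra $\cA^\ZZ(Z;V)$ depends, up to isomorphism, only on $\dim Z$.
\end{theorem}

Changes of variable alone do not suffice.

\begin{theorem}\label{thm:point}
In the same situation, with bundles of constant rank, the following are equivalent.
\begin{enumerate}
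\item There is a unitary point operator $L^2(Z_1;V_1)\to L^2(Z_2;V_2)$.
\item There is an invertible point operator between these spaces whose inverse is a point operator.
\item $\rank(V_1)\chi(Z_1)=\rank(V_2)\chi(Z_2)$.
\end{enumerate}
\end{theorem}

The proofs pass through orbifolds. These are always non-empty, compact, effective and without boundary, although mirrors are allowed. For an orbifold chart $\pi:\widetilde U\to O$ and $\rho\in\CI_c(\widetilde U)$, call $R=\rho\,\pi^*$ a localization. An operator $F$ between sections of orbifold bundles is said to be in $\cA^m$, or to be a point operator, if $R_2FR_1^*$ has this property for all localizations $R_1,R_2$. A partition of unity gives finitely many localizations with
\begin{equation}\label{eq:partition}
\sum_jR_j^*R_j=\Id,
\end{equation}
and $R'R^*$ is a point operator for any two localizations on the same orbifold. So these classes contain the identity, are closed under composition and adjoints, and reduce to the previous ones on manifolds.

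Fix $n$ and consider triples $(O,V,P)$, where $\dim O=n$ and $P\in\cA^0$ is an orthogonal projection on $L^2(O;V)$. Two triples are equivalent if $P_1=F^*F$ and $P_2=FF^*$ for some $F\in\cA^0$. Disjoint union makes the equivalence classes into a commutative semigroup, in which the sum of two orthogonal projections represents the sum of their classes. Write $[O,V]$ for the class of the identity, omitting $V$ if it is the trivial line bundle. Thus
\[
[O_1,V_1]=[O_2,V_2]
\]
means precisely that there is a unitary operator in $\cA^0$ between the two $L^2$ spaces. A class is \emph{large} if it has the form $[O,V]+y$.

\begin{lemma}\label{lem:group}
The large classes form an abelian group $K_n$. The same construction with point operators in place of $\cA^0$ gives an abelian group $K_n^{\pt}$, and there is a natural homomorphism $K_n^{\pt}\to K_n$.
\end{lemma}

\begin{proof}
Any $L^2(O;V)$ embeds isometrically in any $L^2(O';V')$ by a point operator. Indeed, by \eqref{eq:partition} the map $u\mapsto(R_ju)_j$ is an isometry. If the charts are balls over which $V$ is unitarily trivialized, it takes values in a finite sum of copies of $L^2$ of a ball. Identify these balls with disjoint balls in the regular part of $O'$, and multiply by unit sections of $V'$.

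Let $a$ be large and $b$ arbitrary. For any $O$, the embedding just described gives $a=b+[O]+y$ for some $y$. So the equation $a=b+x$ has a large solution $x$. A non-empty commutative semigroup in which all such equations are solvable is a group.
\end{proof}

The neutral element of $K_n$ is itself a large class. So an identity $[Z_1,V_1]=[Z_2,V_2]$ obtained by cancellation in $K_n$ produces a unitary operator between the given spaces, with no stabilization.

\section{Point operators and the Euler characteristic}\label{sect:cut}

Suppose that a compact hypersurface $H$ divides $O$ into parts $O_-$ and $O_+$. Fix a collar $H\times(-\epsilon,\epsilon)$, with $\pm t\ge0$ on $O_\pm$, and identify $V$ over it unitarily with the pull-back of $V|_H$. The reflection $t\mapsto-t$ makes each $O_\pm$ into an orbifold with $H$ as a mirror. Letting the reflection act on $V$ by $1$ or by $-1$ gives orbifold bundles $V^{\mathrm{ev}}$ and $V^{\mathrm{odd}}$, whose sections are even or odd in $t$. Empty pieces are omitted below.

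\begin{lemma}\label{lem:cut}
In $K_n^{\pt}$,
\[
[O,V]=[O_-,V^{\mathrm{ev}}]+[O_+,V^{\mathrm{odd}}].
\]
Moreover, a cylinder $H\times[0,1]$ with a bundle pulled back from $H$, odd at $0$ and even at $1$, has class zero.
\end{lemma}

\begin{proof}
Choose a smooth real function $s$, vanishing for $t\le-\epsilon/2$ and equal to $1$ for $t\ge\epsilon/2$, with $s(t)^2+s(-t)^2=1$. On the collar set
\[
u_-(t)=s(-t)u(t)+s(t)u(-t),\qquad u_+(t)=s(t)u(t)-s(-t)u(-t),
\]
and elsewhere on $O_\pm$ set $u_\pm=u$. Then $u_-$ is even, $u_+$ is odd, and $u\mapsto(u_-,u_+)$ is a point operator. For each $t>0$ the pair $(u_+(t),u_-(-t))$ is obtained from $(u(t),u(-t))$ by a rotation, so this operator is unitary.

Cutting the cylinder in the middle gives two cylinders, each isomorphic to the original. Its class therefore satisfies $a=a+a$.
\end{proof}

Let $c_n$ be the class of the unit ball in $\RR^n$, with its boundary made into a mirror by a radial collar, carrying the even trivial line bundle.

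\begin{proposition}\label{prop:euler}
If $Z$ is a closed $n$-manifold and $V$ has rank $r$, then $[Z,V]=r\chi(Z)c_n$ in $K_n^{\pt}$.
\end{proposition}

\begin{proof}
Choose a Morse function $f$ with distinct critical values. Near a critical point $p$ of index $k$ take coordinates $(x,y)\in\RR^k\times\RR^{n-k}$ in which $f=f(p)-|x|^2+|y|^2$. Choose a metric which is Euclidean in these charts and a unitary connection on $V$ which is trivial over them. Put $v=\nabla f/|\nabla f|^2$. For small $\epsilon$, cut $Z$ along all the levels $f(p)\pm\epsilon$, using the flow of $v$ for the collars and parallel transport along $v$ for the bundle. Each resulting slab is odd at the bottom and even at the top. The slabs without critical points are cylinders, so contribute zero.

The slab containing $p$ contains the handle
\[
N=\bigl\{|x||y|\le\epsilon,\ \bigl||y|^2-|x|^2\bigr|\le\epsilon\bigr\}.
\]
If $k=0$ or $k=n$, this is a component of the slab. Otherwise $x/|x|$, $y/|y|$, $|x||y|$ and $f$ are coordinates near the side $|x||y|=\epsilon$. The first three are constant along $v$, so $v=\partial_f$. These coordinates therefore give a collar of the side which is compatible with the mirrors at the top and bottom, and we may cut along it.

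In every case, what remains of the slab after removing $N$ is a union of flow lines running from bottom to top. It is thus a cylinder on a compact orbifold, and contributes zero. After a dilation, the handle with its bundle is the sum of $r$ copies of a model depending only on $n$ and $k$. Denote the class of the model by $c_{n,k}$, so that $c_{n,0}=c_n$. If $f$ has $m_k$ critical points of index $k$, then
\[
[Z,V]=r\sum_km_kc_{n,k}.
\]
Apply this with $r=1$ to two Morse functions which differ by a cancelling pair of critical points, of indices $k$ and $k+1$. It follows that $c_{n,k}+c_{n,k+1}=0$, whence $c_{n,k}=(-1)^kc_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Proposition~\ref{prop:euler} shows that (3) implies (1), and clearly (1) implies (2). Assume (2). By Proposition~\ref{prop:euler} we may replace $(Z_i,V_i)$ by $\rank(V_i)$ copies of $Z_i$ with the trivial line bundle. After choosing densities we then have a point operator $F=\sum_ja_j\kappa_j^*$ on functions, with an inverse of the same type.

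The same expression defines an operator on differential forms, and we claim that it depends only on $F$. Suppose that $\sum_ja_j\kappa_j^*$ vanishes on functions. There is a dense set of points $z$ at which any two of the $\kappa_j$ defined at $z$ either take different values or have the same germ. At such a point, testing on functions shows that the sum of the $a_j(z)$ belonging to each germ is zero. So $\sum_ja_j\kappa_j^*\omega$ vanishes at $z$ for every smooth form $\omega$, and by continuity it vanishes everywhere. This proves the claim. It follows that the extension to forms respects composition, so the extension of $F$ is invertible on every Sobolev space.

Consider the de Rham complex of $Z_1$ on the Hilbert spaces $H^{n-k}(Z_1;\Lambda^k)$. The operator $dF-Fd=\sum_jda_j\wedge\kappa_j^*$ has order zero. Hence $d'=F^{-1}dF$ is a second differential on these spaces, and $d'-d$ is compact. Both complexes are Fredholm, with Euler characteristics $\chi(Z_1)$ for $d$ and $\chi(Z_2)$ for $d'$. These numbers are the indices of $d+d^*$ and $d'+d'^*$ from even to odd degree, the adjoints being taken in the given Hilbert spaces. The two operators differ by a compact operator, so $\chi(Z_1)=\chi(Z_2)$.
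\end{proof}

\section{Unitary Fourier integral operators}\label{sect:unitary}

It remains to show that $c_n$ vanishes in $K_n$ when $n$ is even. We start with surfaces.

Let $O_{p,q}$ be the Riemann sphere, with coordinate $s$, having cone points of order $p$ at $0$ and of order $q$ at $\infty$. The isotropy groups act freely on non-zero covectors. So $T^*O_{p,q}\setminus0$ is a manifold, in which each small cone lifts to a cone over a chart that is disjoint from its translates. The symbol calculus of \cite{Ho}, being microlocal, therefore applies to these orbifolds unchanged. In particular, let $\psi$ be a homogeneous canonical diffeomorphism between two such punctured cotangent bundles. Any isomorphism from the lift of $L_1$ to the tensor product of $\psi^*L_2$ with the Maslov bundle is the symbol of an elliptic operator in $\cA^0$ associated to $\psi$, from sections of $L_1$ to sections of $L_2$.

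\begin{lemma}\label{lem:elliptic}
Let $L_1$ and $L_2$ be line bundles over orbifolds $O_1$ and $O_2$ of this type. If there is an elliptic Fourier integral operator between them, associated to a global canonical diffeomorphism, then $[O_1,L_1]=[O_2,L_2]$ in $K_2$.
\end{lemma}

\begin{proof}
Let $F$ be the operator. Multiplying on the right by an inverse square root of $F^*F$ modulo smoothing operators, we may assume that $F^*F-\Id$ and $FF^*-\Id$ are smoothing. This leaves the index unchanged. The partial isometry in the polar decomposition of $F$ is $Fh(F^*F)$, where $h(x)=x^{-1/2}$ near the non-zero spectrum and $h=0$ near $0$. Since $h$ is holomorphic near the spectrum and $h(1)=1$, the operator $h(F^*F)-\Id$ is smoothing. So the partial isometry lies in $\cA^0$.

Its null space and that of its adjoint are finite dimensional and consist of smooth sections. All smoothing projections of rank one are equivalent; let $e\in K_2$ be the sum of their class and the neutral element. Then
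\[
[O_1,L_1]-[O_2,L_2]=\ind(F)\,e.
\]
On the smooth sphere, $\bar\partial$ acts from functions to $(0,1)$-forms with index $1$. Both bundles have class $2c_2$ by Proposition~\ref{prop:euler}, so $e=0$.
\end{proof}

It is known that the cosphere bundle of $O_{p,q}$ is a lens space depending only on $p+q$, see \cite{La}. We need the contact version of this fact.

\begin{lemma}\label{lem:spindle}
If $p+q=p'+q'$, there is a homogeneous canonical diffeomorphism from $T^*O_{p,q}\setminus0$ onto $T^*O_{p',q'}\setminus0$.
\end{lemma}

\begin{proof}
Identify real covectors with covectors of type $(1,0)$. Over $\CC^*$ write these as $u\,ds/s$, and set $x=u^p/s$, $y=u^qs$ and $N=p+q$.

In the chart $s=z^p$, the covector $w\,dz$ has
\[
u=zw/p,\qquad x=(w/p)^p,\qquad y=z^N(w/p)^q.
\]
So $(x,u)$ maps $\{w\ne0\}/\ZZ_p$ biholomorphically onto $\CC^*\times\CC$. In the chart $s=z^{-q}$ we have $u=-zw/q$ and $y=(-w/q)^q$, and the same holds for $(y,u)$. Hence $(x,y,u)$ identifies $T^*O_{p,q}\setminus0$ with
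\[
M=\{xy=u^N\}\setminus\{0\}\subset\CC^3.
\]
The symplectic form $\omega$ is the real part of $du\wedge ds/s=du\wedge dy/y$, so depends only on $N$.

For real $a\in(0,N)$, let $E_a$ generate the action $(x,y,u)\mapsto(t^ax,t^{N-a}y,tu)$ of $t>0$ on $M$. This action multiplies $\omega$ by $t$, and for $a=p$ it is dilation in the cotangent fibres. Each orbit meets the unit sphere of $\CC^3$ once, transversally. So the forms $\iota_{E_a}\omega$ restrict to a smooth family of contact forms on the compact intersection of $M$ with that sphere, and $(M,\iota_{E_a}\omega)$ is the corresponding symplectization. By Gray's stability theorem the cooriented contact structures for $a=p$ and $a=p'$ are diffeomorphic. The homogeneous lift of such a diffeomorphism is the required map.
\end{proof}

\begin{proposition}\label{prop:surface}
The class $c_2$ vanishes in $K_2$.
\end{proposition}

\begin{proof}
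Let $\ZZ_p$ act on the unit disc by rotations, and make the boundary a mirror. For a character $j$ of $\ZZ_p$, let $d_p(j)$ be the class of the quotient with the line bundle defined by $j$, even at the boundary. Let $d'_p(j)$ be the corresponding odd class. Cutting $O_{p,q}$ along $|s|=1$, and trivializing by radial parallel transport on each side, gives
\[
[O_{p,q},L]=d_p(j)+d'_q(k),
\]
where $j$ and $k$ are the isotropy characters of the line bundle $L$.

Apply Lemma~\ref{lem:elliptic} on $O_{p,1}$ to the $(0,1)$ part of a connection, which maps sections of $L$ to sections of $L\otimes\Lambda^{0,1}$. The isotropy character of $\Lambda^{0,1}$ generates the dual of $\ZZ_p$. Taking for $L$ the powers of $\Lambda^{0,1}$, we find that $d_p=d_p(j)$ is independent of $j$. The same argument on $O_{1,q}$ applies to $d'_q$. The decomposition of functions on the disc into characters of $\ZZ_p$ is effected by point operators, so
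\begin{equation}\label{eq:characters}
c_2=d_1=p\,d_p\quad\text{for every }p.
\end{equation}

Every line bundle on $S^*O_{p,q}$ is the lift of an orbifold line bundle. This follows from the Gysin sequence in orbifold cohomology, since the orbifold fundamental group is finite and so $H^1(O_{p,q};\ZZ)=0$. The Maslov bundle can therefore be absorbed in the choice of $L_1$, and the maps of Lemma~\ref{lem:spindle} are quantized by elliptic operators between line bundles. By Lemma~\ref{lem:elliptic}, $d_p+d'_q$ depends only on $p+q$. In particular
\[
d_2+d'_1=d_1+d'_2,\qquad d_3+d'_1=d_2+d'_2.
\]
Subtracting gives $d_3=2d_2-d_1$, which is zero by \eqref{eq:characters}. Then $c_2=3d_3=0$.
\end{proof}

The tensor product of two Fourier integral operators is in general not one, because of the covectors which vanish on one of the factors. The next construction avoids this difficulty.

\begin{lemma}\label{lem:product}
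Let $F:L^2(Z_1)\to L^2(Z_2)$ and $F':L^2(Y_1)\to L^2(Y_2)$ be unitary operators in $\cA^0$, between closed manifolds of dimensions $n$ and $m$ respectively. Then in $K_{n+m}$,
\[
[Z_1\times Y_1]+[Z_2\times Y_2]=[Z_2\times Y_1]+[Z_1\times Y_2].
\]
\end{lemma}

\begin{proof}
Write $F$ for $F\otimes\Id$ and $F'$ for $\Id\otimes F'$, and write covectors on the products as $(\xi,\eta)$. These operators and their adjoints act continuously on smooth functions, so their composites with smoothing operators are smoothing.

Suppose that $P\in\Psi^0$ on a product is microlocally trivial near $\xi=0$. Then $FP\in\cA^0$, with canonical transformations $\psi\times\Id$, where $\psi$ runs over those of $F$. To see this, represent a term of $F$ by a phase $\varphi(z,z',\theta)$, with $|\theta|$ comparable to $|\xi|$ on the support of the amplitude, and add $(y-y')\cdot\eta$ to the phase. After cutting off to a cone $|\eta|\le b|\theta|$, the amplitude is a classical symbol in $(\theta,\eta)$, and we obtain an elementary operator. The remainder, together with the contribution of the smoothing part of $F$, has wavefront relation in a region where $|\xi|/|\eta|=O(1/b)$. For large $b$ its composite with $P$ is smoothing. The same applies to $F^*P$, and by taking adjoints to $PF$ and $PF^*$. There are corresponding statements for $F'$, with $\xi$ and $\eta$ interchanged.

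Choose a self-adjoint $\Theta\in\Psi^0(Z_1\times Y_1)$ which is microlocally equal to $0$ near $\eta=0$ and to $\pi/2$ near $\xi=0$. By the holomorphic functional calculus, $C=\cos\Theta$ and $S=\sin\Theta$ lie in $\Psi^0$. Since $\Theta$ divides $S$ and $\Id-C$ in this calculus, these two operators are microlocally trivial near $\eta=0$. Similarly $C$ and $\Id-S$ are microlocally trivial near $\xi=0$. The operator
\[
\begin{pmatrix}F&0\\0&F'\end{pmatrix}
\begin{pmatrix}C&-S\\S&C\end{pmatrix}
\begin{pmatrix}\Id&0\\0&F^*F'^*\end{pmatrix}
=\begin{pmatrix}FC&-(FSF^*)F'^*\\F'S&(F'CF'^*)F^*\end{pmatrix}
\]
is unitary from $L^2(Z_1\times Y_1)\oplus L^2(Z_2\times Y_2)$ to $L^2(Z_2\times Y_1)\oplus L^2(Z_1\times Y_2)$. We must show that its entries lie in $\cA^0$. For the first column this has just been done.

Since $\Id-S$ is microlocally trivial near $\xi=0$,
\[
S'=FSF^*=\Id-F(\Id-S)F^*\in\cA^0.
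\]
Choose $P\in\Psi^0$, microlocally the identity near $\eta=0$, with microsupport in $|\eta|\le\epsilon|\xi|$. The finitely many canonical transformations in $F^*$ change $|\xi|$ by a bounded factor and leave $\eta$ fixed. So for small $\epsilon$ the operator $SF^*P$ is smoothing, and hence so is $S'P$. In
\[
S'F'^*=(S'P)F'^*+S'\bigl((\Id-P)F'^*\bigr)
\]
the first term is therefore smoothing, and the second is a product of elements of $\cA^0$. The last entry is treated in the same way, with the two factors interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
By Proposition~\ref{prop:euler}, applied to each component, $[Z,V]$ is always a multiple of $c_n$, and it is zero if $n$ is odd. We show by induction that $c_n=0$ in $K_n$ for even $n$, the case $n=2$ being Proposition~\ref{prop:surface}.

If $c_n=0$ then $[\RP^n]=[\TT^n]$, and also $[\RP^2]=[\TT^2]$. Apply Lemma~\ref{lem:product} to the corresponding unitary operators. Three of the four products have Euler characteristic zero, while $\chi(\RP^n\times\RP^2)=1$. So $c_{n+2}=0$.

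Thus every $[Z,V]$ is the neutral element of $K_n$, and any two are equal.
\end{proof}

\section{Bundles of Fourier integral operators}\label{sect:bundles}

Let $X$ be a compact manifold. A family of operators in $\cA^m$ is \emph{smooth} if, locally in the parameter, it is a finite sum of elementary operators whose phases, amplitudes and smoothing remainders depend smoothly on the parameter, with locally uniform supports. Smooth families are closed under composition and adjoints. Those of order zero are strongly continuous on $L^2$.

\begin{definition}
A \emph{Fourier integral module} $\cH$ over $X$, with fibre $(Z,V)$, consists of a finite open cover $\{U_i\}$ and smooth families of unitary operators $g_{ij}\in\cA^0(Z;V)$ over $U_{ij}=U_i\cap U_j$ such that $g_{ii}=\Id$, $g_{ji}=g_{ij}^*$ and
\begin{equation}\label{eq:cocycle}
g_{ij}g_{jk}=c_{ijk}g_{ik},\qquad c_{ijk}:U_{ijk}\longrightarrow\UU(1).
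\end{equation}
Conjugation by the $g_{ij}$ defines the \emph{Fourier integral algebra bundle} $\bfA$ of $\cH$, with fibre $\cA^\ZZ(Z;V)$. It also defines a bundle $\bfK$ of compact operators, the closure of the smoothing ideal. The \emph{Dixmier-Douady class} is $[c]\in H^2(X;\underline{\UU(1)})=H^3(X;\ZZ)$.

A map between two modules with the same cocycle $c$ is a collection of smooth families $h_i\in\cA^0$ with $g'_{ij}h_j=h_ig_{ij}$. Two algebra bundles are \emph{isomorphic} if their modules are related by a unitary map, after refining the covers and multiplying the transition operators by functions with values in $\UU(1)$.

The bundle $\bfA$ is \emph{stable} if there is a unitary map $\cH\oplus\cH\to\cH$. Equivalently, $\bfA$ has smooth sections $R_0,R_1$ of order zero with
\begin{equation}\label{eq:cuntz}
R_a^*R_b=\delta_{ab}\Id,\qquad R_0R_0^*+R_1R_1^*=\Id.
\end{equation}
\end{definition}

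\begin{theorem}\label{thm:DD}
For each $n\ge1$, the Dixmier-Douady class gives a bijection from the isomorphism classes of stable Fourier integral algebra bundles over $X$, with $n$-dimensional fibre, onto $H^3(X;\ZZ)$. Every class is realized with any prescribed fibre $(Z,V)$. Every Fourier integral algebra bundle is a corner $P\bfA P$ of the stable bundle $\bfA$ with the same class and fibre dimension.
\end{theorem}

Let $\cL$ be the universal unital $*$-algebra generated by elements $s_0,s_1$ satisfying \eqref{eq:cuntz}, with no completion. A map from a manifold into $\cL$ is smooth if locally it is a smooth map into a finite dimensional subspace. The operators
\begin{equation}\label{eq:doubling}
(S_0u)(\theta)=u(2\theta),\qquad(S_1u)(\theta)=e^{i\theta}u(2\theta)
\end{equation}
on functions on the circle give a familiar representation of $\cL$, see \cite{BJ}. Letting them act in one variable represents $\cL$ by point operators on any torus. We use the following property of the unitary group $\UU(\cL)$, proved in the Appendix.

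\begin{proposition}\label{prop:soft}
On an open cover of any manifold, let $g_{ij}$ and $g'_{ij}$ be smooth maps into $\UU(\cL)$ satisfying \eqref{eq:cocycle} with the same $c$. Then there are smooth maps $h_i:U_i\to\UU(\cL)$ with $g'_{ij}h_j=h_ig_{ij}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:DD}]
Represent a given class by a smooth alternating cocycle $c$ on a finite cover. We construct $g_{ij}$, with values in $\UU(\cL)$, by induction. Suppose that this has been done for $i,j<k$. The sets $U_{ik}$, $i<k$, cover an open subset of $U_k$. On this cover the maps $c_{ijk}^{-1}g_{ij}$ form an ordinary cocycle, because $c_{ijk}^{-1}c_{jlk}^{-1}c_{ijl}=c_{ilk}^{-1}$. Comparing it with the constant cocycle by Proposition~\ref{prop:soft} gives maps $g_{ik}$ on $U_{ik}$ with $c_{ijk}^{-1}g_{ij}g_{jk}=g_{ik}$. Setting $g_{ki}=g_{ik}^*$ and $g_{kk}=1$ completes the step.

To see that the resulting bundle is stable, let $\phi(u)=s_0us_0^*+s_1us_1^*$. This is a unital $*$-endomorphism of $\cL$, so $\phi(g_{ij})$ satisfies \eqref{eq:cocycle} with the same $c$. Choose $h_i$ with $\phi(g_{ij})h_j=h_ig_{ij}$. Since $\phi(u)s_a=s_au$,
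\[
g_{ij}(h_j^*s_a)g_{ij}^*=h_i^*\phi(g_{ij})s_ag_{ij}^*=h_i^*s_a.
\]
Thus the $h_i^*s_a$ define global sections $R_a$ satisfying \eqref{eq:cuntz}. Representing $\cL$ on $\TT^n$ gives a stable bundle with the given class, and Theorem~\ref{thm:unitary} transfers it to any fibre $(Z,V)$ of dimension $n$.

Now let $\cH$ and $\cH'$ have the same class and fibre dimension, with $\cH'$ stable. We may assume that they have the same cover and cocycle $c$ and, by Theorem~\ref{thm:unitary}, the same fibre. Over $U_k$ the families $g'_{ik}g_{ki}$ define a unitary map $u_k:\cH\to\cH'$. The sections $(R'_1)^kR'_0$ are isometries with mutually orthogonal ranges. So if $\sum\rho_k^2=1$, with $\rho_k\in\CI_c(U_k)$ real, then
\[
u=\sum_k\rho_k(R'_1)^kR'_0u_k:\cH\longrightarrow\cH'
\]
is a global isometry. It identifies the algebra bundle of $\cH$ with the corner defined by $P=uu^*$.

If $\cH$ is also stable, then
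\[
(uR_0,\ uR_1u^*+\Id-uu^*):\cH\oplus\cH'\longrightarrow\cH'
\]
is unitary. By symmetry there is a unitary map $\cH\oplus\cH'\to\cH$ as well, so the two bundles are isomorphic.
\end{proof}

Next let a compact Lie group $G$ act smoothly on $X$. We use the following description of equivariant twistings \cite{BX,TXL}. On a finite good cover of $X$, each class in $H^3_G(X;\ZZ)$ is represented by a central extension of the action groupoid pulled back to the cover. This consists of Hermitian line bundles with fibres $L_{ij}(k,x)$, defined for $k\in G$, $x\in U_j$ and $kx\in U_i$, and associative unitary products
\begin{equation}\label{eq:extension}
L_{ij}(k,k'x)\otimes L_{jl}(k',x)\longrightarrow L_{il}(kk',x).
\end{equation}
A unitary representation of the extension determines, by conjugation, a $G$-equivariant bundle of compact operators with the given equivariant Dixmier-Douady class.

\begin{theorem}\label{thm:equivariant}
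Let $\dim Z>\dim G$ and let $V$ be any bundle over $Z$. Every class in $H^3_G(X;\ZZ)$ is the equivariant Dixmier-Douady class of a Fourier integral algebra bundle with fibre $(Z,V)$, on which $G$ acts through conjugation by smooth families of unitary operators in $\cA^0$.
\end{theorem}

\begin{proof}
Put $m=\dim Z-\dim G$ and $H=L^2(\TT^m)$. Trivializing the line bundles $L_{ij}(e,\cdot)$ gives a cocycle $c$. The construction above then provides unitary maps
\begin{equation}\label{eq:module}
L_{jl}(e,y)\otimes H\longrightarrow H,
\end{equation}
compatible with \eqref{eq:extension}, under which unit vectors act by elements of $\UU(\cL)$.

Define a Hilbert bundle $E_i$ over $G\times U_i$ as follows. Where $y=k^{-1}x$ lies in $U_j$, its fibre is $E_i(k,x)=L_{ij}(k,y)\otimes H$. The descriptions for $l$ and for $j$ are identified by writing $L_{il}(k,y)=L_{ij}(k,y)\otimes L_{jl}(e,y)$ and applying \eqref{eq:module}. By associativity these identifications satisfy the ordinary cocycle condition. So $E_i$ is a bundle with structure group $\UU(\cL)$, and it is trivial by Proposition~\ref{prop:soft}. A trivialization identifies the $L^2$ sections of $E_i(\cdot,x)$ over $G$ with $L^2(G\times\TT^m)$.

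The product \eqref{eq:extension} gives associative unitary maps
\[
L_{li}(h,x)\otimes E_i(k,x)\longrightarrow E_l(hk,hx),
\]
and hence a unitary representation of the extension on $L^2(G\times\TT^m)$. A local unit section of $L_{li}$ acts by
\[
u(k)\longmapsto w(k,h,x)\,u(h^{-1}k),
\]
where $w$ is a smooth map into $\UU(\cL)$. This is a smooth family of point operators on $G\times\TT^m$. Its restriction to $h=e$ defines a module, and the full representation gives the action of $G$ on the algebra bundle. Finally, Theorem~\ref{thm:unitary} replaces $G\times\TT^m$ by $(Z,V)$.
\end{proof}

\section{The Dixmier-Douady class and the residue trace}\label{sect:residue}

In this section and the next the fibre is the circle. Fix $\delta\in H^3(X;\ZZ)$ and transition operators $g_{ij}\in\UU(\cL)$ with this class, acting through \eqref{eq:doubling}. On the basis $e_k=e^{ik\theta}$ we have $S_ae_k=e_{2k+a}$. For a word $\mu$ in $\{0,1\}$, let $S_\mu$ be the corresponding product, so that
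\[
S_\mu e_k=e_{2^{|\mu|}k+r(\mu)},\qquad 0\le r(\mu)<2^{|\mu|}.
\]

Let $\cB\subset\cA^\ZZ(S^1)$ be the span of the operators $S_\mu PS_\nu^*$ with $P\in\Psi^\ZZ(S^1)$. Each $S_a^*PS_b$ is pseudodifferential, since its canonical relation is the identity, and $PS_b=\sum_aS_a(S_a^*PS_b)$. It follows that $\cB$ is a $*$-algebra. By a smooth, or holomorphic, family in $\cB$ we mean one given locally by finitely many fixed words and smooth, or holomorphic, families $P$ of fixed order. The $g_{ij}$ define a subbundle $\bfB\subset\bfA$ with fibre $\cB$, which contains the sections $R_0,R_1$.

Let $Q=q(D_\theta)$, where $q(k)=\bigl||k|-\frac12\bigr|$, and write $\delta_QA=[\log Q,A]$.

\begin{lemma}\label{lem:trace}
For $A\in\cB$, the function $\Tr(Q^zA)$ extends meromorphically from $\operatorname{Re}z\ll0$, with an expansion
\[
\Tr(Q^zA)=z^{-1}\rTr(A)+\Tr_Q(A)+O(z).
\]
Both coefficients are smooth in smooth families and commute with differentiation in the parameters. The functional $\rTr$ is a trace which vanishes on smoothing operators, $\delta_Q$ is a derivation of $\cB$, and
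\begin{equation}\label{eq:defect}
\Tr_Q(\Id)=1,\qquad\Tr_Q[A,A']=\rTr\bigl((\delta_QA)A'\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The $k$th diagonal entry of $S_\mu PS_\nu^*$ vanishes unless $k=2^{|\nu|}m+r(\nu)=2^{|\mu|}m'+r(\mu)$, in which case it equals $\langle Pe_m,e_{m'}\rangle$. If $|\mu|\ne|\nu|$, then $|m-m'|$ is comparable to $|k|$ for large $k$. The entries then decrease rapidly and the trace is entire. If $|\mu|=|\nu|$ and $\mu\ne\nu$, all diagonal entries vanish. If $\mu=\nu$, the trace is
\[
\Tr\bigl(q(2^{|\mu|}D_\theta+r(\mu))^zP\bigr).
\]
Expanding the diagonal entries of $P$ in powers of $|m|$ as $m\to\pm\infty$ reduces this to Riemann zeta functions and a convergent remainder. So the poles are simple, and the same argument applies to families. For $A=\Id$ the trace is $2^{-z}+2\zeta(-z,\frac12)$, in terms of the Hurwitz zeta function, and this equals $1$ at $z=0$.

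From $Q^{-z}S_aQ^z=S_a\,q(2D_\theta+a)^{-z}q(D_\theta)^z$ and its adjoint, we see that $A(z)=Q^{-z}AQ^z$ is a holomorphic family in $\cB$. Thus $A-A(z)=z\,\delta_QA+O(z^2)$ in $\cB$. Finally,
\[
\Tr(Q^z[A,A'])=\Tr\bigl(Q^z(A-A(z))A'\bigr)
\]
is regular at $0$, with value $\rTr((\delta_QA)A')$.
\end{proof}

Choose a partition of unity $\rho_j$ subordinate to the cover. In the trivialization over $U_i$ set
\[
\ell=\sum_j\rho_j\,g_{ij}(\log Q)g_{ij}^{-1}=\log Q+\Phi_i,\qquad
\tau(A)=\sum_j\rho_j\Tr_Q(g_{ij}^{-1}Ag_{ij}).
\]
Both definitions are independent of $i$, and $\Phi_i\in\cB$ plays the part of the Higgs field in \cite{MM}. Applying \eqref{eq:defect} to $[g_{ij}^{-1},Ag_{ij}]$ gives $\tau(A)=\Tr_Q(A)+\rTr(\Phi_iA)$. Hence
\begin{equation}\label{eq:tau}
\tau(\Id)=1,\qquad\tau[A,A']=\rTr\bigl([\ell,A]A'\bigr),
\end{equation}
and $\tau$ is the ordinary trace on smoothing operators.

Define local connections by $\nabla_i=\sum_j\rho_j\,g_{ij}\circ d\circ g_{ij}^{-1}=d+a_i$. By \eqref{eq:cocycle},
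\[
g_{ij}\nabla_jg_{ij}^{-1}=\nabla_i+\lambda_{ij},\qquad\lambda_{ij}=-\sum_k\rho_k\,d\log c_{ijk}.
\]
So commutation with $\nabla_i$ is a globally defined connection $[\nabla,\cdot\,]$ on $\bfB$. The scalar $2$-forms $B_i=\tau(\nabla_i^2)$ satisfy
\begin{equation}\label{eq:deligne}
B_j-B_i=d\lambda_{ij},\qquad\lambda_{ij}+\lambda_{jk}-\lambda_{ik}=-d\log c_{ijk}.
\end{equation}
Therefore $W=\nabla_i^2-B_i$ is a global $\bfB$-valued $2$-form and $H=dB_i$ is a global closed $3$-form, with $[\nabla,W]=-H$. We also have the global $\bfB$-valued $1$-form
\[
\nabla\ell=[\nabla,\ell]=d\Phi_i+[a_i,\Phi_i]-\delta_Qa_i.
\]

\begin{theorem}\label{thm:residue}
For every $\delta\in H^3(X;\ZZ)$, the image of $\delta$ in de Rham cohomology is represented by $\frac{i}{2\pi}H$, and
\[
H=\rTr(\nabla\ell\wedge W).
\]
\end{theorem}

\noindent Apart from the sign convention, this is the expression found in \cite{MM} for pseudodifferential bundles.

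\begin{proof}
The relations \eqref{eq:deligne} are those which identify $[c]$ with $\frac{i}{2\pi}[H]$ under the \v Cech-de Rham isomorphism, and they fix our sign convention. For any $\bfB$-valued form $A$, the local expression for $\tau$ gives $d\tau(A)=\tau(dA)+\rTr(d\Phi_i\wedge A)$. By \eqref{eq:tau}, $\tau[a_i,A]=\rTr([\ell,a_i]\wedge A)$. Combining these,
\begin{equation}\label{eq:dtau}
d\tau(A)=\tau([\nabla,A])+\rTr(\nabla\ell\wedge A).
\end{equation}
Now take $A=W$, for which $\tau(W)=0$ and $\tau([\nabla,W])=-H$.
\end{proof}

\section{The index of projective families}\label{sect:index}

Twisted K-theory is $K^0(X;\delta)=K_0(C(X;\bfK))$. A smooth section $D$ of $\bfB$, of order zero, is an \emph{elliptic family} if there is another such section $E$ with $DE-\Id$ and $ED-\Id$ smoothing. Put
\[
J=\begin{pmatrix}\Id&-E\\0&\Id\end{pmatrix}
\begin{pmatrix}\Id&0\\D&\Id\end{pmatrix}
\begin{pmatrix}\Id&-E\\0&\Id\end{pmatrix}
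\equiv\begin{pmatrix}0&-E\\D&0\end{pmatrix},
\]
where $\equiv$ denotes equality modulo smoothing operators. Let $p_1=\operatorname{diag}(\Id,0)$, $p_0=\operatorname{diag}(0,\Id)$ and $p=Jp_1J^{-1}$. Then $p\equiv p_0$, and the analytic index is the usual boundary class
\[
\ind D=[p]-[p_0]\in K^0(X;\delta).
\]

We use the twisted Chern character in its Chern-Weil form \cite{BCMMS}, with the powers of $2\pi i$ suppressed. It takes values in the cohomology of $d-H$. If $W_p=(p\nabla_ip)^2-B_ip$, then
\begin{equation}\label{eq:chern}
\Ch([p]-[p_0])=\Tr\bigl(pe^{-W_p}-p_0e^{-W}\bigr),
\end{equation}
the argument of the trace being smoothing. Over $[0,1]\times X$ set
\[
\widetilde\nabla=dt\,\partial_t+\nabla_i+tE[\nabla,D],\qquad\widetilde W=\widetilde\nabla^2-B_i,
\]
and let $W_1$ be the restriction of $\widetilde W$ to $t=1$.

\begin{theorem}\label{thm:index}
For every $\delta\in H^3(X;\ZZ)$, each element of $K^0(X;\delta)$ is the index of an elliptic family in $\bfB$. For any elliptic family, $\Ch(\ind D)$ is represented by
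\begin{equation}\label{eq:index}
\rTr\bigl(E[\ell,D]\,e^{-W_1}\bigr)+\int_0^1\iota_{\partial_t}\rTr\bigl(\widetilde\nabla\ell\wedge e^{-\widetilde W}\bigr)\,dt.
\end{equation}
This form depends only on $D$ and $E$ modulo smoothing operators.
\end{theorem}

\noindent The components of the integrand are the analogues of the higher residue forms introduced in \cite{MM}.

\begin{proof}
We first prove surjectivity, using the algebra of Raeburn and Taylor \cite{RT}. The sections $v_i=R_1^iR_0$, indexed by the sets of the cover, are isometries with orthogonal ranges. Let $v_i^{(i)}$ be the expression for $v_i$ in the $i$th trivialization. For $A\in\cB$, let $[A]_{ij}$ be the section over $U_{ij}$ which in the $i$th trivialization equals
\[
v_i^{(i)}A\bigl(v_j^{(j)}\bigr)^*g_{ji}.
\]
From \eqref{eq:cocycle} and the orthogonality of the ranges,
\[
[A]_{ij}^*=[A^*]_{ji},\qquad[A]_{ij}[A']_{j'k}=\delta_{jj'}\,c_{kji}\,[AA']_{ik}.
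\]
Let $\cM$ be the $*$-algebra of arrays $f_{ij}\in\CI_c(U_{ij})$ with product $(ff')_{ik}=\sum_jc_{kji}f_{ij}f'_{jk}$. Then
\[
\iota(f\otimes A)=\sum_{i,j}f_{ij}[A]_{ij}
\]
is a $*$-homomorphism from $\cM\otimes\cB$ to $\CI(X;\bfB)$.

Let $\Pi$ be the projection onto $e_0$, and identify $\cM$ with $\iota(\cM\otimes\Pi)$. Since $\Pi$ has rank one, the closure $\overline{\cM}$ is a hereditary subalgebra of $C(X;\bfK)$. It is non-zero in every fibre, and so is full. By Brown's theorem \cite{Br}, the inclusion of a full hereditary subalgebra of a separable $C^*$-algebra induces an isomorphism on $K_0$.

Moreover, $\cM$ and its matrix algebras are closed under the holomorphic functional calculus. Indeed, near any point of $X$ an element is a smooth family of finite matrices, and the identity $(1+f)^{-1}-1=-f+f(1+f)^{-1}f$ controls the supports. So every element of $K^0(X;\delta)$ can be written as $[b]-[b_0]$, where $b$ is an idempotent $N\times N$ matrix over the unitization $\cM^+$ and $b_0$ is its scalar part.

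Define $T\in\Psi^0(S^1)$ by $Te_k=e_{k-1}$ for $k>0$, $Te_0=0$ and $Te_k=e_k$ for $k<0$. Then $TT^*=\Id$ and $T^*T=\Id-\Pi$. Set
\[
D'=\bigl(b\otimes T+(1-b)\otimes\Id\bigr)\bigl(b_0\otimes T^*+(1-b_0)\otimes\Id\bigr).
\]
The two factors are invertible modulo matrices over $\cM^+\otimes\Psi^{-\infty}$, with indices $[b\otimes\Pi]$ and $-[b_0\otimes\Pi]$. A parametrix of $D'$ is obtained by interchanging $b$ and $b_0$. Since $TT^*=\Id$, both $D'$ and this parametrix are congruent to the identity modulo matrices over $\cM\otimes\Psi^0$. So we may apply $\iota$, extended unitally, and obtain an elliptic $N\times N$ matrix of sections of $\bfB$. Its index is $[b]-[b_0]$, by naturality of the boundary map and the injectivity of $K_0(\overline{\cM})\to K_0(\overline{\cM}^+)$. Conjugation by a unitary map $\cH^{\oplus N}\to\cH$ built from $R_0$ and $R_1$ gives a scalar family with the same index.

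We turn to \eqref{eq:index}. Conjugation by $J^{-1}$ carries $p\nabla_ip$ to the connection $\nabla_i+\omega$ on the first summand, where
\[
\omega=p_1J^{-1}[\nabla,J]p_1\equiv E[\nabla,D].
\]
Since $\rTr$ vanishes on smoothing operators, we may use $\omega$ in place of $E[\nabla,D]$ in the definition of $\widetilde\nabla$. Then $pe^{-W_p}=J(e^{-W_1}\oplus0)J^{-1}$.

Extend $\tau$ to matrices by summing over the diagonal. By \eqref{eq:tau},
\[
\tau(JAJ^{-1})=\tau(A)+\rTr\bigl(J^{-1}[\ell,J]A\bigr),
\]
and $p_1J^{-1}[\ell,J]p_1\equiv E[\ell,D]$. Replacing $\Tr$ by $\tau$ in \eqref{eq:chern} therefore gives
\begin{equation}\label{eq:step}
\Ch(\ind D)=\rTr\bigl(E[\ell,D]e^{-W_1}\bigr)+\tau(e^{-W_1})-\tau(e^{-W}).
\end{equation}

The derivation of \eqref{eq:dtau} applies to $\widetilde\nabla$, and $[\widetilde\nabla,\widetilde W]=-H$. Hence on $[0,1]\times X$,
\[
(d-H)\,\tau(e^{-\widetilde W})=\rTr\bigl(\widetilde\nabla\ell\wedge e^{-\widetilde W}\bigr).
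\]
Write $\tau(e^{-\widetilde W})=\alpha_t+dt\wedge\beta_t$. The coefficient of $dt$ on the left is $\partial_t\alpha_t-(d_X-H)\beta_t$. So $\alpha_1-\alpha_0$ differs from the integral in \eqref{eq:index} by a $(d-H)$-exact form. Together with \eqref{eq:step} this proves the formula.
\end{proof}

\section{Examples}\label{sect:examples}

\subsection{Pseudodifferential algebra bundles}\label{ex:psi}
By \cite{MM}, a filtered bundle of pseudodifferential algebras is defined by a projective cocycle $\hat g_{ij}$ of invertible Fourier integral operators of order zero, each associated to a single canonical transformation. After rescaling, the scalar cocycle has modulus one. The positive pseudodifferential operators $P_i=\sum_j\rho_j\hat g_{ji}^*\hat g_{ji}$ then satisfy $\hat g_{ij}^*P_i\hat g_{ij}=P_j$. So the operators $P_i^{1/2}\hat g_{ij}P_j^{-1/2}$ are unitary and define a Fourier integral module. By Theorem~\ref{thm:DD}, all pseudodifferential algebra bundles with a given class and fibre dimension embed in one and the same stable bundle.

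Enlarging the algebra is necessary if all classes are to occur. A suitable power of the determinants of the principal symbols of the $\hat g_{ij}$ trivializes a non-zero multiple of $\delta$ on the associated bundle with fibre $S^*Z$. That multiple is therefore the class of a bundle gerbe on a component of this compact fibre bundle. If $X$ is simply connected, such gerbes have torsion class \cite{MS,MM2}.

\subsection{Small bundle gerbes}
A bundle gerbe on a compact fibre bundle $Y\to X$ gives local Hilbert bundles of sections over the fibres, related by point operators. After replacing $Y$ by $Y\times S^1$, the operators \eqref{eq:doubling} on the last factor make the algebra bundle stable. Theorem~\ref{thm:DD} then has the following consequence.

\begin{corollary}
Let two bundle gerbes be given on compact fibre bundles $Y_1,Y_2\to X$ of the same fibre dimension $n$. The Fourier integral algebra bundles of $Y_1\times S^1$ and $Y_2\times S^1$ are isomorphic if and only if the Dixmier-Douady classes agree. In particular, for any such fibre bundle $Y$ and any vector bundle $V$ over it, there is a smooth family of unitary Fourier integral operators
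\[
L^2(Y_x\times S^1;V)\longrightarrow L^2(\TT^{n+1}),\qquad x\in X.
\]
\end{corollary}

We do not know whether the circle can always be omitted. When $X$ is a point and $n\ge1$ it can, by Theorem~\ref{thm:unitary}.

\subsection{The twistings of Freed, Hopkins and Teleman}
Let $G$ be compact, simple and simply connected, acting on itself by conjugation, with dual Coxeter number $h^\vee$. Then $H^3_G(G;\ZZ)\cong H^3(G;\ZZ)\cong\ZZ$. By \cite{FHT}, the equivariant K-group of $G$ in degree $\dim G$, twisted by $k+h^\vee$, is the Verlinde group at level $k\ge0$. The usual realization of this twisting uses positive energy representations of the loop group, and by \S\ref{ex:psi} no bundle of classical pseudodifferential algebras realizes it.

Theorem~\ref{thm:equivariant} realizes it, at every level, by an equivariant bundle of Fourier integral algebras with fibre $G\times S^1$, or indeed any closed manifold of dimension greater than $\dim G$. The Verlinde group is the equivariant K-theory of the closure of the smoothing ideal in this bundle. If the group action is forgotten, the circle suffices as fibre, and Theorems~\ref{thm:residue} and~\ref{thm:index} apply.

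\appendix
\section{A contractible group of unitary operators}

Call a map $\UU(\cL)\to\UU(\cL)$, or $[0,1]\times\UU(\cL)\to\UU(\cL)$, smooth if it takes smooth families to smooth families. Homotopies will be smooth and stationary near their endpoints.

\begin{lemma}\label{lem:contract}
The identity map of $\UU(\cL)$ is smoothly homotopic to the constant map $1$.
\end{lemma}

\begin{proof}
The homotopy classes of smooth self-maps form a group under pointwise multiplication, and precomposition with a fixed map is an endomorphism of this group.

The element $w=\sum_{a,b}s_as_bs_a^*s_b^*$ is a self-adjoint unitary, and $ws_b=\phi(s_b)$. The unitaries $w_t=\frac12(1+w)+\frac12e^{i\pi t}(1-w)$ join $1$ to $w$. By universality, $s_a\mapsto w_ts_a$ defines a $*$-endomorphism of $\cL$, which on each word depends polynomially on $e^{\pm i\pi t}$. So the identity map is smoothly homotopic to $\phi$.

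For an isometry $v\in\cL$ put $\sigma_v(u)=vuv^*+1-vv^*$. If $v^*v'=0$, the isometries $v\cos t+v'\sin t$ give a homotopy from $\sigma_v$ to $\sigma_{v'}$. Thus $\sigma_{s_0}$, $\sigma_{s_1}$ and $\sigma_{s_0^2}=\sigma_{s_0}\circ\sigma_{s_0}$ all have the same class $\sigma$. Since $\phi(u)=\sigma_{s_0}(u)\sigma_{s_1}(u)$, the class of the identity map is $\sigma\cdot\sigma$. Precomposing this equality with $\sigma_{s_0}$ gives $\sigma=\sigma\cdot\sigma$. Hence $\sigma$ is trivial, and so is the class of the identity map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
The maps $h\mapsto g'_{ij}hg_{ij}^{-1}$ satisfy the ordinary cocycle condition, since the scalars cancel. They define a bundle with fibre $\UU(\cL)$, and we need a smooth section of it. Choose compact sets $K_1,K_2,\dots$ whose interiors cover the manifold, each contained in some $U_i$.

Suppose that a section $h$ is given on a neighbourhood $N$ of $K=K_1\cup\dots\cup K_{l-1}$, and that $K_l\subset U_i$. Choose a smooth function $t$, with values in $[0,1]$, which is $0$ near $K$ and $1$ outside a compact subset of $N$. Let $\gamma_t$ be the contraction of Lemma~\ref{lem:contract}. The map
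\[
x\longmapsto\gamma_{t(x)}(h_i(x))
\]
on $N\cap U_i$ extends by $1$ to a smooth map on $U_i$, and it agrees with $h_i$ near $K$. So it extends the germ of $h$ at $K$ to a neighbourhood of $K\cup K_l$. Continuing by induction gives a global section.
\end{proof}

\end{document}
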